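\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\X}{\mathbb{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pslc}{\mathrm{PSL}_2(\mathbb{C})}
\newcommand{\pslnc}{\mathrm{PSL}_n(\mathbb{C})}
\newcommand{\sm}{(\mathbb{S},\mathbb{M})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Harmonic maps and framed representations into semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
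Gupta and Sau conjectured that a non-degenerate type-preserving framed $\pslnc$-representation admits an equivariant harmonic map asymptotic to its framing, and that the principal parts of the Hopf differential determine this map. We prove the existence statement for every $n$, and for real semisimple groups in general, without the type-preserving hypothesis. If the surface has boundary, non-degeneracy can be dropped too. The uniqueness statement is false for every $n\geq 3$; it becomes true when the Hopf differential is replaced by the eigenvalues of the Higgs field. We also determine exactly which principal parts occur.
\end{abstract}

\maketitle

\section{Introduction}

One half of the non-abelian Hodge correspondence is the theorem of Donaldson \cite{Don} and Corlette \cite{Cor88} that a reductive representation of a closed surface group admits an equivariant harmonic map to the symmetric space. On a marked and bordered surface the natural objects are the framed representations of Fock and Goncharov \cite{FG}, and one wants a harmonic map that remembers the framing. Building on \cite{Gup, Sag, All, GS1}, Gupta and Sau obtained the following.

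\begin{thm}[Gupta--Sau, \cite{GS}]\label{thm:gs}
Let $\hat X$ be the conformal completion of a point $X$ of the enhanced Teichm\"uller space. Every non-degenerate type-preserving framed $\pslc$-representation $(\rho,\beta)$ of $\pi_1(\hat X)$ admits a $\rho$-equivariant harmonic map to $\mathbb{H}^3$ asymptotic to $\beta$. Compatible principal parts of the Hopf differential determine the map.
\end{thm}

They conjectured that both assertions hold for $\pslnc$, with framings by complete flags. In this article we prove the first assertion, disprove the second, and find its correct form.

Throughout, $\mathbb{S}$ is a compact connected oriented surface and $\mathbb{M}$ is a non-empty finite set of marked points that meets every boundary component. The interior marked points form the set $\mathbb{P}$. We give the interior of $\mathbb{S}\setminus\mathbb{P}$ the structure of a punctured Riemann surface $\Sigma$, such as $\hat X$, and put $\Pi=\pi_1(\Sigma)$. The punctures that come from boundary components are the \emph{crown ends}. The group $G$ is any connected real semisimple Lie group with trivial centre and no compact factors, and $\X$ is its symmetric space. A \emph{framed $G$-representation} $\hat\rho=(\rho,\beta)$ is a homomorphism $\rho:\Pi\to G$ with an equivariant map $\beta$ from the lifts of the marked points to the Furstenberg boundary of $\X$.

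We shall use three further notions, defined in \S2. First, $\hat\rho$ is \emph{transverse} if the flags at consecutive boundary marked points are transverse. Second, Definition \ref{def:deg} extends non-degeneracy, which \cite{GS} spells out only for $n=2$, to all $G$. It is satisfied by every framed $\pslnc$-representation in the domain of the Fock--Goncharov coordinates of some ideal triangulation. Third, the \emph{principal parts} of a harmonic map $u$ are the polar parts of the eigenvalues of its Higgs field $2\partial u$. In rank one they carry the same information as the principal parts of the Hopf differential.

\medskip
\noindent Our main result is:

\begin{thm}\label{thm:main}
Let $\hat\rho=(\rho,\beta)$ be a non-degenerate framed $G$-representation. Then there is a $\rho$-equivariant harmonic map $u:\widetilde\Sigma\to\X$ asymptotic to $\beta$. Its Hopf differential has a pole of order $m+2$ at a crown end with $m$ marked points, and poles of order at most two at the other punctures. It has regular principal parts, and no other equivariant harmonic map asymptotic to $\beta$ has the same ones.

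Conversely, if some choice of regular principal parts is realized by exactly one equivariant harmonic map asymptotic to $\beta$, then $\hat\rho$ is non-degenerate.
\end{thm}

Nothing is assumed about the peripheral monodromy. When there is a boundary, existence needs no hypothesis at all.

\begin{thm}\label{thm:bdry}
If $\partial\mathbb{S}\neq\emptyset$, then every framed $G$-representation admits an equivariant harmonic map asymptotic to its framing, with meromorphic Hopf differential. The poles at the crown ends can be taken to have order $m+2$ if $\hat\rho$ is transverse, and order $2m+2$ in any case.
\end{thm}

The Hopf differential, on the other hand, sees too little in higher rank.

\begin{thm}\label{thm:nonuniq}
Let $\hat\rho$ be a non-degenerate framed $\pslnc$-representation with $n\geq3$. Suppose that $\partial\mathbb{S}\neq\emptyset$, or that $n\geq4$, or that the monodromy around some point of $\mathbb{P}$ is unipotent. Then there are uncountably many equivariant harmonic maps asymptotic to $\beta$ whose Hopf differentials have the same principal parts.
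\end{thm}

These results rest on the following criterion. Stability (Definition \ref{def:stab}) is a condition on the real parts of the residues. It holds automatically when $\rho$ fixes no point of $\partial\X$.

\begin{thm}\label{thm:crit}
Fix principal parts $\omega$ at the punctures of $\Sigma$.
\begin{itemize}
\item[(a)] Let $\hat\rho$ be transverse and compatible with $\omega$. A $\rho$-equivariant harmonic map asymptotic to $\beta$ with principal parts $\omega$ exists if and only if $(\hat\rho,\omega)$ is polystable. Any two such maps differ by an element of the centralizer of $\rho$, and there is exactly one if and only if $(\hat\rho,\omega)$ is stable.
\item[(b)] If $\omega$ is regular, every equivariant harmonic map with principal parts $\omega$ is asymptotic to a unique framing. The resulting framed representation is transverse and compatible with $\omega$.
\end{itemize}
\end{thm}

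This gives the correspondence between harmonic maps and framed representations that is anticipated in the introduction of \cite{GS}. Our non-existence statements concern maps that have principal parts in the sense of Definition \ref{def:pp}. We do not study other singularities.

For $G=\pslnc$, Theorem \ref{thm:crit} is a counterpart, in terms of flags, of the wild non-abelian Hodge correspondence of Sabbah \cite{Sab}, Biquard--Boalch \cite{BB} and Mochizuki \cite{Moc}, whose tame case is due to Simpson \cite{Sim90}. We expect that this case could also be extracted from their work, using the Stokes classification and norm estimates. Huang--Sun \cite{HS} treat complex reductive groups with unramified poles, and Biquard--Garc\'ia-Prada--Mundet i Riera \cite{BGM} treat real groups with simple poles. We know of no earlier treatment of higher-order poles for general real groups, and our proof does not use these correspondences. Recently Li--Liu--Xu \cite{LLX} constructed harmonic maps from punctured surfaces to $\mathbb{H}^2$ with prescribed polygonal ends, assuming an antiholomorphic symmetry. For $G=\mathrm{PSL}_2(\mathbb{R})$ and trivial $\rho$, Theorem \ref{thm:crit} gives such maps without any symmetry, as soon as one polygon has at least three vertices.

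The proof uses neither pleated planes nor the heat flow. Consecutive flags span a flat, and consecutive flats share a Weyl chamber. Harmonic maps into these flats can therefore be glued with an exponentially small error, in the spirit of the model metrics of \cite{Sab}. We then solve Dirichlet problems on an exhaustion. If the solutions escape, their limit in $\partial\X$ violates stability. This scheme goes back to Donaldson and Simpson \cite{Sim88}. We carry it out with Busemann functions and the slope function of Kapovich--Leeb--Millson \cite{KLM}; see \cite{RS} for a related stability criterion for coarse Lipschitz maps. After the preliminaries of \S2, we prove Theorem \ref{thm:crit} in \S3 and the other theorems in \S4.

\section{Preliminaries}

\subsection{The ends of the surface}
Let $\overline\Sigma$ be the compact surface obtained by filling in the punctures. For a puncture $p$, let $m=m_p$ be the number of marked points on the corresponding boundary component, with $m=0$ if $p\in\mathbb{P}$. Fix a coordinate $z$ centred at $p$ and write
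\[
\zeta=-\log z=t+i\theta .
\]
A half-plane $\{t>t_0\}$ covers a punctured neighborhood of $p$, and we fix a lift of this covering to $\widetilde\Sigma$. The translation $\zeta\mapsto\zeta+2\pi i$ corresponds to a peripheral element $\gamma\in\Pi$. At a crown end, the lifted marked points are the directions $\theta=2\pi j/m$, $j\in\mathbb{Z}$. We also use the coordinate
\[
w=e^{m\zeta/2}=se^{i\varphi}\quad(m>0),\qquad\qquad w=\zeta\quad(m=0).
\]
The flat metric $|dw|$ descends to the end, and the marked directions are $\varphi=j\pi$. Estimates in an end are as $t\to\infty$, uniformly for $\theta$ in bounded intervals.

\medskip
\noindent\textit{Remark.} This includes the surface $\hat X$ of \cite{GS}. A crown end of $\hat X$ consists of $m$ Euclidean half-planes separated by hyperbolic spikes. It maps to the end with metric $|dw|$ by a quasiconformal map that is conformal outside $m$ half-strips containing the spikes. These half-strips have finite logarithmic area. By the Teichm\"uller--Wittich--Belinskii theorem \cite[Ch.~V, \S6]{LV} the map is conformal at the puncture, so the spikes arrive along equally spaced directions.

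\subsection{Symmetric spaces}
Give $\X=G/K$ the Killing metric and let $\fg=\fk\oplus\fp$ be the Cartan decomposition at the base point $o$. Let $\fa\subset\fp$ be a maximal abelian subspace and $\fa^+$ an open Weyl chamber. Let $W$ be the Weyl group and $\sigma\in W$ its longest element. The \emph{type} of a tangent vector is its conjugate in $\overline{\fa^+}$.

We call the Weyl chambers of $\partial\X$ \emph{flags}. The flags $\beta^\pm$ of $\pm\fa^+$ have stabilizers $P^\pm=N^\pm M\exp\fa$, where $M=Z_K(\fa)$. A pair of flags is \emph{transverse} if it is a translate of $(\beta^+,\beta^-)$. A sequence $c_ke^{H_k}o$, with $c_k\in K$ and $H_k\in\overline{\fa^+}$, \emph{converges to a flag} if $\alpha(H_k)\to\infty$ for every simple root $\alpha$ and $c_k\beta^+$ tends to that flag. This property is unaffected by bounded perturbations. It holds if the sequence converges to an interior point of the chamber \cite{KLP}.

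We need the following standard facts (see \cite{Eb, KLM}).
\begin{itemize}
\item[(S1)] Identify $T_y\X$ with the space $\fp_y\subset\fg$ of infinitesimal transvections at $y$. A vector field $V$ along a map $u$ is then a $\fg$-valued function, and $dV=\nabla V+[du,V]$.
\item[(S2)] Let $b_\xi$ be the Busemann function of $\xi\in\partial\X$, vanishing at $o$. Let $V_\xi=-\nabla b_\xi$ be the unit field pointing to $\xi$. The Hessian of $b_\xi$ is the non-negative operator $S=\sqrt{(\operatorname{ad}V_\xi)^2}$, whose kernel is the centralizer of $V_\xi$.
\item[(S3)] Along a unit speed ray to $\eta$, the function $b_\xi$ has asymptotic slope $-\cos\angle(\xi,\eta)$, where $\angle$ is the Tits angle. Any two chambers lie in the boundary of a common flat, and there $\angle$ is the Euclidean angle. If $\eta,\eta'$ are the ends of a geodesic, then $\cos\angle(\xi,\eta)+\cos\angle(\xi,\eta')\leq0$. Equality holds exactly when $\xi$ lies in the boundary of the parallel set of the geodesic.
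\item[(S4)] For $g\in P^\pm$, the distance $d(ge^Ho,e^Ho)$ is bounded for $H\in\pm\overline{\fa^+}$, locally uniformly in $g$.
\end{itemize}

\subsection{Framed representations}\label{ss:framed}
At a crown end, let $\beta_j$ be the flag of the $j$-th marked direction, so that $\beta_{j+m}=\rho(\gamma)\beta_j$. At $p\in\mathbb{P}$ there is a single flag $\beta_0=\rho(\gamma)\beta_0$.

\begin{defn}\label{def:asym}
An equivariant map $u$ is \emph{asymptotic} to $\beta$ if the following holds as $t\to\infty$. At a crown end, $u(\zeta)\to\beta_j$ when $\varphi\to j\pi$. At $p\in\mathbb{P}$, $u(\zeta)\to\beta_0$ when $\theta$ stays bounded.
\end{defn}

One can also approach a marked point along a lift of a closed boundary geodesic of $X$, so that $t$ is bounded and $\theta\to\pm\infty$. If $\rho(\gamma)$ is loxodromic, every equivariant map then tends to its attracting or repelling flag. So this approach imposes no condition on the map.

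\begin{defn}\label{def:deg}
A framed representation is \emph{degenerate} if one of the following holds.
\begin{enumerate}
\item $\rho$ fixes a point $\xi\in\partial\X$, and every chamber in the image of $\beta$ lies within Tits angle $\pi/2$ of $\xi$.
\item A non-trivial one-parameter group of transvections commutes with $\rho$ and fixes every flag in the image of $\beta$.
\item It is not transverse.
\end{enumerate}
\end{defn}

\noindent\textit{Remarks.} (i) Condition (1) fails as soon as two flags in the image of $\beta$ are transverse. Otherwise (S3) would make $\xi$ orthogonal to a whole chamber, which is impossible. In $\pslnc$, three flags in general position have trivial stabilizer. Hence a transverse framed $\pslnc$-representation is non-degenerate if the image of $\beta$ contains three flags in general position. This covers the domain of the Fock--Goncharov coordinates.

(ii) For $\pslc$, condition (1) says that $\beta$ is constant. Condition (2) says that its image lies in a pair of points fixed by $\rho$. So a framed representation that is non-degenerate in the sense of \cite{GS} is non-degenerate here, unless $\beta$ is constant. That case is admitted in \cite{GS}, where the construction may switch $\beta$ to the other fixed point of a loxodromic peripheral element. After such a switch the framing is no longer constant.

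\medskip
Assume now that $\hat\rho$ is transverse. At a crown end, choose $g_0\in G$ taking $(\beta^+,\beta^-)$ to $(\beta_0,\beta_1)$. The group $N^\pm$ acts simply transitively on the flags transverse to $\beta^\pm$. So there is a unique sequence $(g_j)_{j\in\mathbb{Z}}$ extending $g_0$ such that
\[
g_j\beta^{\pm}=\beta_j,\qquad g_j\beta^{\mp}=\beta_{j+1},\qquad g_j=g_{j-1}\exp Z_j,\quad Z_j\in\operatorname{Lie}N^{\pm},
\]
where $\pm$ is the sign of $(-1)^j$. We call $F_j=g_je^{\fa}o$ the \emph{boundary flats}. The element $\hat\sigma=g_m^{-1}\rho(\gamma)g_0$ preserves $\beta^+$ and $\beta^-$ if $m$ is even, and swaps them if $m$ is odd. Hence $\hat\sigma e^Ho=e^{\sigma^mH+\ell}o$ for some $\ell\in\fa$ and all $H\in\fa$. By the uniqueness of the sequence,
\begin{equation}\label{eq:equiv}
\rho(\gamma)g_j=g_{j+m}\hat\sigma,\qquad Z_{j+m}=\Ad(\hat\sigma)Z_j .
\end{equation}
At $p\in\mathbb{P}$, choose $g_0$ with $g_0\beta^+=\beta_0$, and define $\ell$ by $g_0^{-1}\rho(\gamma)g_0\in N^+Me^\ell$. In both cases the \emph{metric residue}
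\[
\ell_p=\tfrac12(\ell+\sigma^m\ell)
\]
is independent of $g_0$. It lies in $\fa_m:=\{H\in\fa:\sigma^mH=H\}$.

\subsection{Harmonic maps and their principal parts}
By Chevalley's theorem, the $K$-invariant polynomials on $\fp$ restrict isomorphically to the $W$-invariant polynomials on $\fa$. So each complexified tangent vector of $\X$ has a \emph{spectrum} in $\fa_{\mathbb{C}}/W$, the orbit on which these polynomials take the same values. For $\pslnc$ it is the set of eigenvalues. If $u$ is harmonic, the invariant polynomials of $2\partial u$ are holomorphic.

\begin{defn}\label{def:pp}
A \emph{principal part} at $p$ is an $\fa_{\mathbb{C}}$-valued form $\omega=dQ$, where
\[
Q(\zeta)=R\zeta+\sum_{k=1}^mA_ke^{k\zeta/2},\qquad \gamma^*\omega=\sigma^m\omega .
\]
We require $\re A_m\in\fa^+$ if $m>0$, and $\re R\in\overline{\fa^+}$ if $m=0$. Its \emph{weight} is $\lambda_p=\re R\in\fa_m$. It is \emph{compatible} with $\hat\rho$ if $\im R=-\ell_p/2\pi$. A collection of principal parts is \emph{regular} if $\lambda_p\in\fa^+$ for all $p\in\mathbb{P}$.

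A harmonic map $u$ \emph{has principal part} $\omega$ if the distance between the spectrum of $2u_\zeta$ and the orbit $W\cdot Q_\zeta$ tends to zero as $t\to\infty$.
\end{defn}

Every weight in $\fa_m$ occurs in a compatible principal part at a crown end. Indeed, one can take
\begin{equation}\label{eq:simple}
Q=(\lambda_p-i\ell_p/2\pi)\zeta+A_me^{m\zeta/2},\qquad A_m=-\sigma A_m\in\fa^+ .
\end{equation}
If $u$ has principal part $\omega$, its Hopf differential is
\begin{equation}\label{eq:hopf}
\tfrac14\langle Q_\zeta+o(1),Q_\zeta+o(1)\rangle\,dz^2/z^2,
\end{equation}
where the inner product is extended bilinearly. It has a pole of order at most $m+2$, and of order exactly $m+2$ in the case \eqref{eq:simple}.

Non-regular principal parts appear only in Theorem \ref{thm:crit}(a). If the weight $\lambda_p$ at $p\in\mathbb{P}$ lies on a wall, we read Definition \ref{def:asym} at $p$ in the partial flag manifold determined by $\lambda_p$, using only the roots with $\alpha(\lambda_p)>0$. In particular there is no condition at $p$ if $\lambda_p=0$.

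\subsection{Stability}
Let $\hat\rho$ be transverse. Let $\CC\subset\partial\X$ be the closed set of points that are fixed by $\rho$ and lie in the boundary of every boundary flat. If $\lambda_p\neq0$, let $\eta_p$ be the endpoint of the ray $r\mapsto g_0e^{r\lambda_p}o$. Define
\[
\mu(\xi)=-\sum_p|\lambda_p|\cos\angle(\xi,\eta_p),\qquad\xi\in\CC .
\]
For a flat $E\subset\X$ of any dimension, write its parallel set as $E\times\X_E$.

\begin{defn}\label{def:stab}
The pair $(\hat\rho,\omega)$ is \emph{stable} if $\mu>0$ on $\CC$. It is \emph{polystable} if there is a flat $E$, possibly a point, such that $\partial E\subset\CC$, $\mu=0$ on $\partial E$, and $\mu>0$ on $\CC\cap\partial\X_E$.
\end{defn}

This is a genuine condition even for $\pslc$. If $\rho$ fixes $\infty$ and every second flag at each crown end is $\infty$, then $\infty\in\CC$, and $\mu(\infty)$ changes sign as the weight at a crown end varies.

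\subsection{Some analytic preliminaries}
Multiplying by the area form, we regard Laplacians, energy densities and norms of tension fields as measures. They then depend only on the conformal structure.

Let $u$ be harmonic, let $v$ be smooth with tension field $\tau(v)$, and put $d=d(u,v)$. Let $\mathsf{T}$ denote parallel transport along the geodesic $c$ from $v$ to $u$; it is induced by an element of $G$. The Hessian of $\frac12d^2$ on $\X\times\X$ is $\int_0^1|J'|^2+|[J,\dot c]|^2$, where $J$ is the Jacobi field along $c$ with the given end values. This gives, as in \cite{SY},
\begin{equation}\label{eq:dist}
\Delta d\geq-|\tau(v)|,\qquad \Delta\tfrac12d^2\geq|du-\mathsf{T}dv|^2-d\,|\tau(v)| .
\end{equation}
In a conformal coordinate $x+iy$, the Bochner formula for $u$ reads
\begin{equation}\label{eq:boch}
\tfrac12\Delta|du|^2=|\nabla du|^2+2|[u_x,u_y]|^2 .
\end{equation}
On a compact surface with non-empty boundary, the equivariant Dirichlet problem for harmonic maps into a Hadamard manifold has a unique solution for any smooth boundary values \cite{Ham, Cor92}.

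We use the Phragm\'en--Lindel\"of principle in two forms \cite[Lectures 6--8]{Lev}. First, consider a subharmonic function of growth $O(s)$ on a truncated sector of opening less than $\pi$. If it is bounded above on the boundary, then it is bounded above. Second, if $f$ is subharmonic and Lipschitz on a truncated sector containing the directions $[\varphi,\varphi+\pi]$, then its indicator $h(\varphi)=\limsup_{s\to\infty}f(se^{i\varphi})/s$ satisfies
\begin{equation}\label{eq:ind}
h(\varphi)+h(\varphi+\pi)\geq0 .
\end{equation}

\begin{lem}\label{lem:pot}
Let $\tau\geq0$ be a measure on $\overline\Sigma$ with density in $L^r$ for some $r>1$.
\begin{itemize}
\item[(i)] Suppose $\Delta\Psi\geq-\tau$ and $\Psi\leq o(t)$ on a punctured neighborhood of $p$. Then near $p$, $\Psi$ is bounded above and $\Delta\Psi$ has finite mass.
\item[(ii)] If $\Psi\in L^1(\overline\Sigma)$ and $\Delta\Psi\geq-\tau$ on $\overline\Sigma$, then $\Psi$ is bounded above and $\int_\Sigma\Delta\Psi\leq0$. The functions of this kind with $\sup\Psi=0$ form a precompact subset of $L^1(\overline\Sigma)$.
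\end{itemize}
\end{lem}

\begin{proof}
(i) Near $p$ we have $\tau=\Delta\psi$ with $\psi$ bounded. Apply the maximum principle to $\Psi+\psi-\varepsilon t$ and let $\varepsilon\to0$. This shows that $\Psi+\psi$ is bounded above, so it extends subharmonically across $p$.

(ii) Green's formula shows that $\Psi$ exceeds its mean by at most a constant depending on $\tau$. The measure $\Delta\Psi+\tau$ is positive and has the same total mass as $\tau$. This gives the inequality. It also bounds the total variation of $\Delta\Psi$, which gives precompactness.
\end{proof}

In particular, a subharmonic function on $\Sigma$ that is bounded above is constant.

\section{Proof of Theorem \ref{thm:crit}}

Until \S\ref{ss:conv}, $\hat\rho$ is transverse and $\omega$ is compatible with it.

\subsection{Defining the model map $u_0$}
Fix $\delta\in(0,\pi/2)$ such that, at each crown end, $\re(e^{i\varphi}A_m)\in\fa^+$ for $|\varphi|\leq\delta$.

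\begin{lem}\label{lem:model}
There is a smooth $\rho$-equivariant map $u_0:\widetilde\Sigma\to\X$ with the following properties.
\begin{itemize}
\item[(i)] In each end, $u_0=g\cdot o$ for a $G$-valued function $g$, and the $\fp$-part of $g^{-1}dg$ is $\re\omega+O(1/t)$. Moreover $|\tau(u_0)|=O(e^{-\kappa t})$ for some $\kappa>0$. Both estimates are in the metric $|d\zeta|$.
\item[(ii)] At a crown end, $u_0$ is at bounded distance from $g_je^{\re Q}o$ for $j\pi-\delta\leq\varphi\leq(j+1)\pi+\delta$.
\item[(iii)] At $p\in\mathbb{P}$, $d(u_0(\zeta),g_0e^{t\lambda_p}o)=O(\log t)$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\X$ is contractible, it suffices to construct $u_0$ in each end. If $u_0=g\cdot o$ and $\vartheta=g^{-1}dg$, then
\begin{equation}\label{eq:tension}
g^{-1}\tau(u_0)=\partial_t\vartheta^{\fp}_t+\partial_\theta\vartheta^{\fp}_\theta+[\vartheta^{\fk}_t,\vartheta^{\fp}_t]+[\vartheta^{\fk}_\theta,\vartheta^{\fp}_\theta].
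\end{equation}

\emph{Crown ends.} Put $f=\re Q+\frac14(\ell-\sigma^m\ell)$. Compatibility gives $f(\zeta+2\pi i)=\sigma^mf(\zeta)+\ell$. Let $\chi:\mathbb{R}\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-\delta]$ and to $1$ on $[\delta,\infty)$. Define
\[
g=g_{j-1}\exp\big(\chi(\varphi-j\pi)Z_j\big)e^{f}\qquad\text{for }|\varphi-j\pi|\leq\pi/2 .
\]
These formulas agree on the overlaps, and $u_0=g\cdot o$ is equivariant by \eqref{eq:equiv}. We have
\[
\vartheta=df+d\chi\,\Ad(e^{-f})Z_j .
\]
On the support of $d\chi$, every root $\alpha$ that occurs in $Z_j$ satisfies $\alpha(f)\geq\kappa s$ for large $s$. So the last term and its derivatives decay faster than any power of $s$. Since $f$ is harmonic, \eqref{eq:tension} gives (i). Property (ii) follows from (S4).

\emph{Interior punctures.} By the Jordan decomposition in $P^+$, we may choose $g_0$ so that $g_0^{-1}\rho(\gamma)g_0=nke^\ell$, where $k\in M$ and $n\in N^+$ commutes with $ke^\ell$. This choice affects neither $\eta_p$ nor (iii), by (S4). Let $U\subset N^+$ be the subgroup given by the roots that are positive on $\lambda_p$. Write $n=n'\exp Z$ with $n'\in U$, $Z\in\operatorname{Lie}N^+$ and $[Z,\lambda_p]=0$. This factorization is unique, so $Z$ lies in the centralizer $\mathfrak z$ of $k$, $\ell$ and $\lambda_p$.

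The algebra $\mathfrak z$ is reductive and invariant under the Cartan involution. By the Jacobson--Morozov theorem and \cite[Theorem 9.4.1]{CM}, we have $Z=\Ad(b)Z^+$ with $b$ in the connected group of $\mathfrak z$. Here $(Z^+,H_0,Z^-)$ is an $\mathfrak{sl}_2$-triple in $\mathfrak z$ with $H_0,\,Z^++Z^-\in\fp$ and $Z^+-Z^-\in\fk$. If $Z=0$, take the triple to be zero. Put
\[
v=b\,e^{\re Q}\exp\Big(\frac{\theta}{2\pi}Z^+\Big)\exp\Big(\frac12\log\frac{t}{2\pi}\,H_0\Big).
\]
Then
\[
v^{-1}dv=\re\omega+Z^+\frac{d\theta}{t}+H_0\frac{dt}{2t},
\]
and \eqref{eq:tension} shows that $v\cdot o$ is harmonic. This is the usual tame model \cite{Sim90, BGM}. It is equivariant for $h=\exp(Z)ke^\ell$.

Choose a smooth path $\nu:\mathbb{R}\to U$ with $\nu(\theta+2\pi)=n'h\nu(\theta)h^{-1}$, and put $g=g_0\nu(\theta)v$. Then $u_0=g\cdot o$ is equivariant, and $\vartheta=v^{-1}dv+\Ad(v^{-1})\nu^{-1}d\nu$. The function $v$ is $e^{t\lambda_p}$ times a factor of polynomial size in $t$ that commutes with $\lambda_p$. So the last term of $\vartheta$ and its derivatives decay exponentially. This gives (i) and (iii).
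\end{proof}

By (i), the measure $\tau:=|\tau(u_0)|$ has density $O(|z|^{\kappa-2})$ near each puncture, so Lemma \ref{lem:pot} applies to it.

\medskip
\noindent\textit{Remark.} Suppose that $G=\pslnc$, $\lambda_p=0$ and $\rho(\gamma)$ is a regular unipotent element. Then $H_0$ is regular, and $u_0$ converges to the unique flag fixed by $\rho(\gamma)$. So full asymptotics also hold at the finite-energy cusps of Theorem \ref{thm:gs}.

\subsection{The slope as a total flux}

\begin{lem}\label{lem:flux}
Let $v$ be $u_0$, or an equivariant harmonic map at bounded distance from $u_0$. If $\rho$ fixes $\xi\in\partial\X$, then
\[
\int_\Sigma\Delta(b_\xi\circ v)=\begin{cases}2\pi\mu(\xi)&\text{if }\xi\in\CC,\\ +\infty&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
The function $f=b_\xi\circ v$ changes by constants under $\Pi$, and $\Delta f\geq-\tau$ since $b_\xi$ is convex. In each end put $I(t)=\int_0^{2\pi}f(t+i\theta)\,d\theta$. By Stokes' theorem, $I'(t)$ has a limit in $(-\infty,\infty]$, and $\int_\Sigma\Delta f$ is the sum of these limits. Each limit equals $\lim I(t)/t$, so we may assume that $v=u_0$.

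At $p\in\mathbb{P}$ the limit is $-2\pi|\lambda_p|\cos\angle(\xi,\eta_p)$, by Lemma \ref{lem:model}(iii) and (S3).

Next consider a crown end where $\xi\in\partial F_j$ for all $j$. Then $\xi$ is the endpoint of a ray $g_je^{rV_j}o$ with $V_j\in\fa$ a unit vector. By (S3) and (S4), $\langle V_{j-1},H\rangle=\langle V_j,H\rangle$ for all $H\in(-1)^j\fa^+$. So all the $V_j$ equal a single vector $V$. Since $\rho(\gamma)$ fixes $\xi$, \eqref{eq:equiv} gives
\begin{equation}\label{eq:Vm}
V\in\fa_m .
\end{equation}
By Lemma \ref{lem:model}(ii), $f=-\langle V,\re Q\rangle+O(1)$. For odd $k$ we have $\sigma^mA_k=-A_k$, so $\langle V,A_k\rangle=0$. For even $k$ the function $e^{k\zeta/2}$ has mean zero in $\theta$. The limit is therefore $-2\pi\langle V,\lambda_p\rangle=-2\pi|\lambda_p|\cos\angle(\xi,\eta_p)$.

Finally consider a crown end where $\xi\notin\partial F_j$ for some $j$. The functions $L_j(H)=\lim_{r\to\infty}b_\xi(g_je^{rH}o)/r$ are convex and positively homogeneous on $\fa$. By Lemma \ref{lem:model}(ii), $f/s$ converges uniformly to a function $h(\varphi)$ of period $m\pi$, and
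\[
h(\varphi)=L_j\big(\re(e^{i\varphi}A_m)\big)\qquad\text{for }j\pi-\delta\leq\varphi\leq(j+1)\pi+\delta .
\]
So $sh(\varphi)$ is a locally convex function of $w$, and $h''+h\geq0$ as a distribution. The integral of $h$ over a period equals that of $h''+h$. If it vanished, then $h''+h=0$, and hence $L_j(\re A_m)+L_j(-\re A_m)=0$ for all $j$. Since $\re A_m$ is regular, (S3) would give $\xi\in\partial F_j$ for all $j$. So the integral is positive. Thus $I(t)$ grows like $s=e^{mt/2}$, and the limit is $+\infty$.
\end{proof}

\subsection{Harmonic maps at bounded distance from $u_0$}
Let $\Sigma_k$ be the compact surface obtained by removing $\{t>k\}$ from each end.

\begin{prop}\label{prop:dich}
Let $v$ be a smooth equivariant map at bounded distance from $u_0$. Let $u_k$ be the equivariant harmonic map over $\Sigma_k$ with boundary values $v$. Then a subsequence of $(u_k)$ converges, either to an equivariant harmonic map at bounded distance from $u_0$, or to a point $\xi\in\CC$ with $\mu(\xi)\leq0$.
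\end{prop}

\begin{proof}
Fix $C_0>\sup d(v,u_0)$ and put $d_k=d(u_k,u_0)$. Let $\Psi_k=\max(d_k,C_0)$ on $\Sigma_k$, and extend it by $C_0$ to $\overline\Sigma$. By \eqref{eq:dist}, $\Delta\Psi_k\geq-\tau$ on $\overline\Sigma$. Put $D_k=\max\Psi_k$. By Lemma \ref{lem:pot}(ii), after passing to a subsequence, $\Psi_k-D_k$ converges in $L^1$ to a function $\Psi$ with $\int_\Sigma\Delta\Psi\leq0$. In particular the non-negative functions $D_k-d_k$ are bounded in $L^1(\Sigma_k)$.

Let $\chi\geq0$ be smooth with compact support in $\Sigma$. For large $k$, the second inequality in \eqref{eq:dist} gives
\[
\int\chi\,|du_k-\mathsf{T}du_0|^2\leq\frac12\int(d_k^2-D_k^2)\,\Delta\chi+D_k\int\chi\,\tau=O(D_k).
\]
By \eqref{eq:boch}, $|du_k|^2$ is subharmonic in local coordinates. Hence
\begin{equation}\label{eq:sqrt}
|du_k|=O(\sqrt{D_k})\quad\text{on compact sets.}
\end{equation}
If $D_k$ is bounded along a subsequence, the Arzel\`a--Ascoli theorem and elliptic regularity give the first alternative.

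Suppose that $D_k\to\infty$. By \eqref{eq:sqrt} and the $L^1$ bound, $d(u_k,o)=D_k+O(\sqrt{D_k})$ on compact subsets of $\widetilde\Sigma$. The images of such subsets have diameter $O(\sqrt{D_k})$. So a subsequence converges locally uniformly to a single point $\xi\in\partial\X$. By equivariance, $\rho$ fixes $\xi$.

Now $d_k-d(u_k,o)\to b_\xi\circ u_0$ locally uniformly, and $\Psi_k=d_k$ on any compact set for large $k$. Hence
\[
d(u_k,o)-D_k\longrightarrow\Psi-b_\xi\circ u_0\qquad\text{in }L^1_{\rm loc}(\widetilde\Sigma).
\]
The functions on the left are subharmonic, so $\Delta(b_\xi\circ u_0)\leq\Delta\Psi$. Therefore $\int_\Sigma\Delta(b_\xi\circ u_0)\leq0$, and Lemma \ref{lem:flux} gives the second alternative.
\end{proof}

\begin{prop}\label{prop:bdd}
An equivariant harmonic map at bounded distance from $u_0$ exists if and only if $(\hat\rho,\omega)$ is polystable. Any two such maps differ by an element of the centralizer of $\rho$. There is exactly one if and only if $(\hat\rho,\omega)$ is stable.
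\end{prop}

\begin{proof}
\emph{Sufficiency.} In the stable case, apply Proposition \ref{prop:dich} with $v=u_0$. In general, let $E$ be as in Definition \ref{def:stab}. Since $\rho$ fixes $\partial E$ pointwise, it preserves $E\times\X_E$ and acts on the first factor by translations.

Let $\xi$ and $-\xi$ be opposite points of $\partial E$. By Lemma \ref{lem:flux}, the measure $\Delta(b_\xi\circ u_0)\geq-\tau$ has total mass zero. So it equals $\Delta\psi_\xi$ for some $\psi_\xi\in L^1(\overline\Sigma)$, which is bounded above by Lemma \ref{lem:pot}(ii). The function $f=(b_\xi+b_{-\xi})\circ u_0$ descends to $\Sigma$ and is bounded below. Thus $\psi_\xi+\psi_{-\xi}-f$ is harmonic and bounded above on $\Sigma$, hence constant. It follows that $f$ and $\psi_{\pm\xi}$ are bounded.

For generic $\xi\in\partial E$, the convex function $b_\xi+b_{-\xi}$ has minimum set $E\times\X_E$. It is invariant under a group acting transitively on that set, so its sublevel sets lie in bounded neighborhoods of that set. Hence $u_0$ is at bounded distance from its projection $(v',v'')$ to $E\times\X_E$. Let $\xi$ run through an orthonormal basis of directions in $E$. The coordinates of $v'$ are $-b_\xi\circ u_0+O(1)$. Replace $v'$ by the equivariant harmonic map with coordinates $\psi_\xi-b_\xi\circ u_0$, and apply Proposition \ref{prop:dich} to $v=(v',v'')$. The maps $u_k$ take values in $E\times\X_E$ and have first component $v'$. So an ideal limit would lie in $\CC\cap\partial\X_E$, where $\mu>0$. Hence the first alternative holds.

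\emph{Necessity.} Let $u$ be such a map. Let $\mathcal V$ be the space of $V\in\fg$ that commute with $\rho$ and lie in $\fp_{u(x)}$ for all $x$. By Lemma \ref{lem:flux} and (S2), a fixed point $\xi$ of $\rho$ satisfies
\[
\int_\Sigma\langle S\,du,du\rangle=\begin{cases}2\pi\mu(\xi)&\text{if }\xi\in\CC,\\+\infty&\text{otherwise.}\end{cases}
\]
In particular $\mu\geq0$ on $\CC$. By (S1) and (S2), the integral vanishes exactly when $V_\xi\circ u$ is a constant element of $\fg$. By equivariance, that element then lies in $\mathcal V$. Conversely, a unit vector $V\in\mathcal V$ equals $V_\xi\circ u$, where $\xi$ is the common endpoint of the rays $e^{rV}u(x)$; this point is fixed by $\rho$. So the zeros of $\mu$ in $\CC$ correspond exactly to the unit vectors of $\mathcal V$.

Let $\mathfrak e\subset\mathcal V$ be a maximal abelian subspace and put $E=\exp(\mathfrak e)u(x_0)$ for some $x_0$. Then $\partial E\subset\CC$ and $\mu=0$ on $\partial E$. A zero of $\mu$ in $\partial\X_E$ would give an element of $\mathcal V$ that commutes with $\mathfrak e$ and is orthogonal to it. This contradicts maximality, so the pair is polystable. It is stable exactly when $\mathcal V=0$.

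\emph{Uniqueness.} Let $u'$ be a second such map. The function $d(u,u')$ is bounded and subharmonic on $\Sigma$, hence constant. By the formula for the Hessian of $\frac12d^2$, the field $V=\exp_u^{-1}u'$ satisfies $\nabla V=0$ and $[du,V]=0$. By (S1) we get $V\in\mathcal V$, and $u'=e^Vu$. Conversely, for each $V\in\mathcal V$ the map $e^Vu$ is a solution at distance $|V|$ from $u$.
\end{proof}

\subsection{Asymptotic behaviour}\label{ss:conv}
We now show that being at bounded distance from $u_0$ is an intrinsic condition. Both results of this subsection are local to one end. Derivatives are measured in the metric $|dw|$, and we write $\phi=2u_w=u_x-iu_y$, where $w=x+iy$. Note that $Q_w\to A_m$ if $m>0$, and $Q_w=R$ if $m=0$.

\begin{lem}\label{lem:pp}
An equivariant harmonic map $u$ on an end that is at bounded distance from $u_0$ is asymptotic to $\beta$ and has principal part $\omega$.
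\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{lem:model}(ii) and (iii). For the second we use the Hessian inequality, which serves a similar purpose in \cite{LLX}.

By \eqref{eq:dist} and Lemma \ref{lem:pot}(i) applied to $\frac12d(u,u_0)^2$, the quantity $|du-\mathsf{T}du_0|^2$ has finite integral near the puncture. Together with Lemma \ref{lem:model}(i), this shows that $\phi$ is conjugate to $Q_w$ plus an error that is square-integrable over the end. Since $|du|^2$ is subharmonic, the mean value inequality on unit discs shows that $\phi$ is bounded.

Let $q$ be an invariant polynomial. Then $(q(\phi)-q(Q_w))\,dw$ is a square-integrable holomorphic form on the punctured disc with coordinate $e^{-\zeta/2}$. It therefore extends across the puncture, which means that
\[
\big(q(\phi)-q(Q_w)\big)\frac{dw}{d\zeta}=O(e^{-t/2}).
\]
If $m=0$, it follows that the spectrum of $\phi$ tends to $W\cdot R$. If $m>0$, the basic invariants are local coordinates on $\fa_{\mathbb{C}}$ near the regular point $A_m$. So the spectrum of $2u_\zeta$ is $Q_\zeta+O(e^{-t/2})$.
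\end{proof}

In the converse, no framing is given in advance.

\begin{prop}\label{prop:conv}
Let $u$ be a $\rho(\gamma)$-equivariant harmonic map on an end, with principal part $\omega$.
\begin{itemize}
\item[(a)] If $m=0$, then $d(u(\zeta),ge^{t\lambda_p}o)=o(t)$ for some $g\in G$. If $\lambda_p\neq0$, the endpoint of this ray is fixed by $\rho(\gamma)$.
\item[(b)] If $m>0$, there is an equivariant sequence of flags $\tilde\beta_j$ such that consecutive flags are transverse, $\omega$ is compatible with them, and $u$ is at bounded distance from their model map.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: $du$ is bounded.} This is a form of Simpson's main estimate \cite{Sim90}. If $[u_x,u_y]=0$, then $u_x$ and $u_y$ are simultaneously conjugate into $\fa$, so $|\phi|$ is the norm of its spectrum. The spectrum of $\phi$ is bounded. By homogeneity and compactness, there is therefore a $C$ such that $|[u_x,u_y]|\geq|du|^2/C$ wherever $|du|\geq C$. At such points \eqref{eq:boch} gives $\Delta|du|^2\geq4C^{-2}|du|^4$. On a unit disc centred at $w_1$, compare $|du|^2$ with a large fixed multiple of $(1-|w-w_1|^2)^{-2}$. The maximum principle then bounds $|du|(w_1)$.

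Thus $|du|^2$ is a bounded subharmonic function on a punctured disc. By Lemma \ref{lem:pot}(i) and \eqref{eq:boch}, the function
\[
\epsilon=|\nabla du|+|[u_x,u_y]|
\]
is square-integrable near the puncture, for the area form of $|dw|$.

\emph{Step 2: good rays.} Consider the curves $c(s)=u(se^{i\varphi})$ if $m>0$, and $c(s)=u(s+i\theta)$ if $m=0$. Call a ray \emph{good} if $\int\epsilon^2s\,ds<\infty$ along it in the first case, or $\int\epsilon^2\,ds<\infty$ in the second. By Fubini's theorem almost every ray is good. On a good ray, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:good}
\int_s^{s+1}\epsilon\to0,\qquad\int_{s_0}^s\epsilon=O(\sqrt t).
\end{equation}
We have $|\nabla_sc'|\leq\epsilon$. The derivative of $[u_x,u_y]$ is $O(\epsilon)$, so $[u_x,u_y]\to0$ along the ray. Hence every limit of $\phi$, translated to $o$, is $K$-conjugate to $A_m$ if $m>0$, and to $R$ if $m=0$.

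Let $a(s)$ be the type of $c'(s)$. If $m=0$, then $a(s)\to\lambda_p$, and Lemma \ref{lem:ray}(i) gives the estimate in (a) on one ray. All the rays stay at bounded distance from each other, by Step 1. This proves (a), including the claim about $\rho(\gamma)$.

From now on $m>0$. Take a good ray with $|\varphi-j\pi|\leq\delta$. Since $c'=\re(e^{i\varphi}\phi)$, the type $a(s)$ tends to the regular vector $H(\varphi)=\sigma^j\re(e^{i\varphi}A_m)\in\fa^+$. Choose a frame in which $c'=a(s)$. The operator $\operatorname{ad}a(s)$ is uniformly injective on the orthogonal complement of $\fa$ in $\fp$. So in this frame
\[
e^{i\varphi}\phi=a(s)+ia^*(s)+O(|[u_x,u_y]|),\qquad a^*(s)\in\fa .
\]
Near a regular point the spectrum is a Lipschitz function. Moreover the spectrum of $2u_\zeta$ has a holomorphic branch $Q_\zeta+o(1)$. This branch has period $4\pi i$, so the error is in fact $O(e^{-t/2})$. Therefore
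\[
a(s)=\sigma^j\frac{d}{ds}\re Q+O(\epsilon+s^{-1-1/m}).
\]
By Lemma \ref{lem:ray}(ii) and \eqref{eq:good}, there is $g(\varphi)\in G$ such that
\begin{equation}\label{eq:track}
d\big(c(s),\,g(\varphi)\exp(\sigma^j\re Q)\,o\big)=o(t).
\end{equation}

\emph{Step 3: the flags.} Let $\xi(\varphi)$ be the endpoint of the ray $g(\varphi)e^{sH(\varphi)}o$. Since $u$ is Lipschitz, $\angle(\xi(\varphi),\xi(\varphi'))=O(|\varphi-\varphi'|)$ for good $\varphi,\varphi'$ within $\delta$ of $j\pi$. These points stay a definite angle from the walls, and good angles are dense. So they all lie in one chamber $\tilde\beta_j$. By equivariance, $\tilde\beta_{j+m}=\rho(\gamma)\tilde\beta_j$.

Choose $\varphi$ near $j\pi$ such that $\varphi$ and $\varphi+\pi$ are both good. Put $\xi=\xi(\varphi)$ and $\xi'=\xi(\varphi+\pi)$. The vectors $H(\varphi)$ and $H(\varphi+\pi)$ have the same norm $L>0$. The indicator of the subharmonic function $b_\xi\circ u$ equals $-L$ at $\varphi$ and $-L\cos\angle(\xi,\xi')$ at $\varphi+\pi$. By \eqref{eq:ind}, $\angle(\xi,\xi')=\pi$. So $\xi$ and $\xi'$ are antipodal regular points, and $\tilde\beta_j$ and $\tilde\beta_{j+1}$ are transverse.

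\emph{Step 4: bounded distance.} Change $\im R$ so as to obtain a principal part $\tilde\omega$ compatible with the flags $\tilde\beta_j$. For bounded $\theta$ this changes $\re Q$ by a bounded amount. Let $\tilde u_0$ be the corresponding model map on this end, and put $\Psi=d(u,\tilde u_0)$. Both maps are Lipschitz, so $\Psi=O(s)$. By \eqref{eq:track}, Lemma \ref{lem:model}(ii) and (S4), we have $\Psi=o(t)$ on each good ray within $\delta$ of a marked direction.

Choose one such ray on each side of each marked direction. These rays cut the end into finitely many sectors, each of opening less than $\pi$ in $\varphi$. Let $\psi$ be a bounded potential of $|\tau(\tilde u_0)|$. By the Phragm\'en--Lindel\"of principle, $\Psi+\psi-\varepsilon t$ is bounded above in each sector, for every $\varepsilon>0$. So $\Psi=o(t)$, and $\Psi$ is bounded by Lemma \ref{lem:pot}(i). By Lemma \ref{lem:pp}, $u$ has principal part $\tilde\omega$. Since $A_m$ is regular, this forces $\tilde\omega=\omega$.
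\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
(a) By Lemma \ref{lem:pp}, an equivariant harmonic map at bounded distance from $u_0$ is asymptotic to $\beta$ and has principal parts $\omega$. Conversely, let $u$ have these two properties. At a crown end, $u$ is also asymptotic to the flags $\tilde\beta_j$ of Proposition \ref{prop:conv}(b). So $\tilde\beta_j=\beta_j$, and $d(u,u_0)$ is bounded there. At $p\in\mathbb{P}$ with $\lambda_p\neq0$, the ray of Proposition \ref{prop:conv}(a) must end at $\eta_p$. So at every $p\in\mathbb{P}$ we have $d(u,u_0)=o(t)$, and this distance is bounded by Lemma \ref{lem:pot}(i). Now apply Proposition \ref{prop:bdd}.

(b) At the crown ends this follows from Proposition \ref{prop:conv}(b) and Lemma \ref{lem:pp}. At $p\in\mathbb{P}$, the ray of Proposition \ref{prop:conv}(a) ends in the interior of a chamber $\beta_0$, which is fixed by $\rho(\gamma)$. Let $\tilde R\,d\zeta$ be the principal part of weight $\lambda_p$ that is compatible with $\beta_0$. As in (a), $u$ is at bounded distance from the corresponding model map. So $W\cdot\tilde R=W\cdot R$ by Lemma \ref{lem:pp}. The real parts of $R$ and $\tilde R$ are equal and regular, so $\tilde R=R$.
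\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:bdry} and \ref{thm:nonuniq}}

\subsection{Choosing the weights}
Let $\hat\rho$ be transverse. Stability depends on $\omega$ only through the weights $\lambda=(\lambda_p)$, so we speak of stable and polystable weights.

\begin{lem}\label{lem:convex}
In any maximal flat, the vectors that point to $\CC$, together with $0$, form a closed convex cone. The homogeneous extension of $\mu$ to this cone is convex and continuous. The stable weights form an open set.
\end{lem}

\begin{proof}
A vector lies in the cone exactly when the displacement function of each element of $\rho(\Pi)$, and the distance to each boundary flat, are bounded along its ray. These functions are convex, which gives the first claim. By (S3), $\mu$ is the asymptotic slope of the convex function $\sum|\lambda_p|b_{\eta_p}$, which gives the second. The Tits angle is lower semicontinuous, so $\mu$ attains its minimum on the compact set $\CC$. Finally, $\mu(\xi)$ is Lipschitz in $\lambda$, uniformly in $\xi$.
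\end{proof}

\begin{prop}\label{prop:crown}
Let $p$ be a crown end. For any weights at the other punctures, there is a weight $\lambda_p\in\fa_m$ that makes the collection polystable.
\end{prop}

\begin{proof}
The set $\CC$ lies in the boundary of the flat $F_0$ at $p$. By \eqref{eq:Vm} and Lemma \ref{lem:convex}, it is the set of directions of a closed convex cone $C\subset\fa_m$. On this cone $\mu(V)=\mu'(V)-\langle V,\lambda_p\rangle$, where $\mu'$ is convex, positively homogeneous and independent of $\lambda_p$. Extend $\mu'$ by $+\infty$ on $\fa_m\setminus C$. It is then the support function of a non-empty closed convex set $B\subset\fa_m$.

Choose $\lambda_p$ in the relative interior of $B$. Then
\[
\mu(V)=\sup_{b\in B}\langle V,b-\lambda_p\rangle\geq0 ,
\]
with equality exactly on the subspace $\mathfrak e\subset\fa_m$ orthogonal to $B-\lambda_p$. In particular $\mathfrak e\subset C$. The flat $E=g_0e^{\mathfrak e}o$ satisfies Definition \ref{def:stab}.
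\end{proof}

\begin{prop}\label{prop:nondeg}
A non-degenerate framed representation has stable regular weights.
\end{prop}

\begin{proof}
We first claim that antipodal points $\xi,\xi'\in\CC$ satisfy
\begin{equation}\label{eq:anti}
\mu(\xi)+\mu(\xi')>0\qquad\text{for all regular weights.}
\end{equation}
The terms from the crown ends cancel, since $\xi$ and $\xi'$ are opposite directions in each boundary flat. By (S3), each $p\in\mathbb{P}$ contributes a non-negative amount. Suppose that all these contributions vanish. Then the points $\eta_p$, $p\in\mathbb{P}$, lie in the boundary of the parallel set of a geodesic from $\xi'$ to $\xi$. This parallel set also contains the boundary flats. The transvections along the geodesic commute with $\rho$ and fix the boundary of the parallel set pointwise. Since each $\eta_p$, $p\in\mathbb{P}$, is interior to its chamber, they fix every flag in the image of $\beta$. This is condition (2) of Definition \ref{def:deg}, so the claim holds.

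If there is a crown end, choose regular weights on $\mathbb{P}$ and apply Proposition \ref{prop:crown}. By \eqref{eq:anti} the flat $E$ is a point, so these weights are stable.

Suppose there is no crown end, and write $\mu=\mu_\lambda$. The set $\CC$ is now the fixed set of $\rho$, which is a union of closed faces of chambers. By (S3), $\mu_\lambda$ is linear on the cone over each face. So stability need only be tested at the vertices of $\CC$. Each vertex gives a linear function of $\lambda$. Only finitely many functions occur, since each is determined by the type of the vertex and its positions relative to the flags $\beta_0$.

Assume that no regular $\lambda$ makes all these functions positive. By the separation theorem for convex sets, there are $\xi_1,\dots,\xi_N\in\CC$ and $c_1,\dots,c_N>0$, with $N\geq1$, such that
\begin{equation}\label{eq:rel}
\sum_ic_i\,\mu_\lambda(\xi_i)\leq0\qquad\text{for all regular }\lambda .
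\end{equation}
Take such a relation with $N$ minimal, allowing arbitrary points of $\CC$.

Suppose that $N\geq2$, and view $\xi_1,\xi_2$ as unit vectors in a common flat. If $c_1\xi_1+c_2\xi_2\neq0$, Lemma \ref{lem:convex} lets us merge these two terms into one, which contradicts minimality. Otherwise $\xi_1$ and $\xi_2$ are antipodal and $c_1=c_2$. By \eqref{eq:anti}, the relation is then impossible if $N=2$, and can be shortened if $N>2$.

So $N=1$. Letting all weights but one tend to zero in \eqref{eq:rel} shows that each chamber $\beta_0$ lies within $\pi/2$ of $\xi_1$. By equivariance this is condition (1) of Definition \ref{def:deg}, a contradiction.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose stable regular weights by Proposition \ref{prop:nondeg}. Complete them to compatible principal parts, using \eqref{eq:simple} at the crown ends. Theorem \ref{thm:crit}(a) gives a unique harmonic map, and \eqref{eq:hopf} gives the orders of the poles.

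Conversely, suppose that $u$ is the only solution for some regular principal parts. By Theorem \ref{thm:crit}, $\hat\rho$ is transverse and the weights are stable. Condition (2) of Definition \ref{def:deg} fails, since composing $u$ with one of the transvections would give a second solution. Suppose that condition (1) holds. By Remark (i) after Definition \ref{def:deg}, there are then no crown ends. So $\xi\in\CC$ and $\mu(\xi)\leq0$, which contradicts stability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bdry}]
If $\hat\rho$ is transverse, choose regular weights on $\mathbb{P}$ and apply Proposition \ref{prop:crown}. Then apply Theorem \ref{thm:crit}(a) with the principal parts \eqref{eq:simple}.

In general, add a marked direction halfway between each pair of consecutive ones. Assign to it a flag transverse to both of its neighbors, and do so equivariantly. This is possible because the flags transverse to a given flag form an open dense set. The enlarged framed representation is transverse, with $2m$ marked points in place of $m$. A map asymptotic to the enlarged framing is asymptotic to $\beta$.
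\end{proof}

\subsection{Non-uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:nonuniq}]
Start with the stable regular principal parts used in the proof of Theorem \ref{thm:main}. By Lemma \ref{lem:convex}, all nearby weights are stable. By Theorem \ref{thm:crit}(a) they give harmonic maps asymptotic to $\beta$, and distinct weights give distinct maps. So it suffices to move one weight along a curve without changing the principal part of the Hopf differential. Recall that $\dim\fa=n-1$.

At a crown end, \eqref{eq:simple} and \eqref{eq:hopf} show that a square root of the Hopf differential is
\[
\frac12\Big(\frac m2|A_m|e^{m\zeta/2}+\frac{\langle A_m,R\rangle}{|A_m|}+o(1)\Big)d\zeta .
\]
So we may move $\lambda_p$ in any direction of $\fa_m\cap A_m^\perp$. For even $m$ this space has dimension $n-2\geq1$. For odd $m$ it is all of $\fa_m$, which has dimension $\lfloor(n-1)/2\rfloor\geq1$.

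At $p\in\mathbb{P}$, the leading coefficient $\frac14\langle R,R\rangle$ depends on $\lambda_p$ only through $|\lambda_p|$ and $\langle\lambda_p,\ell_p\rangle$. If $\ell_p=0$, as happens for unipotent monodromy, these two numbers are constant on a circle through $\lambda_p$. If $\ell_p\neq0$ and $n\geq4$, the same holds once we perturb $\lambda_p$ so that it is not parallel to $\ell_p$.
\end{proof}

\noindent\textit{Example.} Take the holonomy and framing of the hyperbolic thrice-punctured sphere, and compose with the irreducible representation into $\pslnc$, $n\geq3$. The result is non-degenerate and sends peripheral elements to regular unipotent elements. On this surface, a quadratic differential with at most double poles is determined by its three leading coefficients. So here the uncountably many harmonic maps of Theorem \ref{thm:nonuniq} all have the \emph{same} Hopf differential.

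\appendix

\section{Curves with small acceleration}

In this appendix we prove the lemma used in Proposition \ref{prop:conv}. It is a geometric form of Levinson's theorem on asymptotic integration. Part (i) is close to Kaimanovich's description of regular sequences \cite{Kai}.

\begin{lem}\label{lem:ray}
Let $c:[s_0,\infty)\to\X$ be a smooth curve with $|\nabla_sc'|\leq\epsilon(s)$, where $\int_s^{s+1}\epsilon\to0$. Suppose that the type $a(s)$ of $c'(s)$ tends to $H\in\overline{\fa^+}$. Then there is $g\in G$ such that
\begin{itemize}
\item[(i)] $d(c(s),ge^{sH}o)=o(s)$;
\item[(ii)] if $H\in\fa^+$, then $d\big(c(s),\,g\exp(\int_{s_0}^sa)\,o\big)\leq C+C\int_{s_0}^s\epsilon$.
\end{itemize}
\end{lem}

\begin{proof}
The case $H=0$ is trivial, so rescale to make $|H|=1$. We may increase $s_0$ freely. In each tangent space, the vectors of type $H$ form a compact submanifold $\mathcal O$, and these submanifolds are preserved by parallel transport. The normal space to $\mathcal O$ at a point is the centralizer of that point.

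Let $v(s)$ be the nearest point of $\mathcal O$ to $c'(s)$. For large $s$ it is smooth, and $|\nabla_sv|\leq C\epsilon$. In a frame in which $c'=a(s)$ we have $v=H$. So $r=c'-v$ commutes with $v$ and tends to zero.

Let $\xi\in\partial\X$ have type $H$, and put $V=V_\xi(c(s))$ and $D=|V-v|$. By (S2) we have $\nabla_sV=-Sc'$ and $SV=0$. Hence
\[
\tfrac12(D^2)'=\langle v-V,S(v-V)\rangle+\langle v-V,Sr\rangle+\langle v-V,\nabla_sv\rangle .
\]
The chord $v-V$ is tangent to $\mathcal O$ at $V$ up to an error $O(D^2)$, and $S$ is positive definite on that tangent space. So there are $\kappa,D_0>0$, depending only on $H$, such that the first term is at least $2\kappa D^2$ when $D\leq D_0$. Also $|Sr|=|[V,r]|=|[V-v,r]|\leq CD|r|$. Thus for large $s$,
\[
D'\geq\kappa D-C\epsilon\qquad\text{almost everywhere on }\{D\leq D_0\}.
\]
Given $T$, choose $\xi$ so that $D(T)=0$, and integrate backwards from $T$. As long as $D\leq D_0$ we obtain
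\begin{equation}\label{eq:D}
D(s)\leq C\int_s^\infty e^{-\kappa(s'-s)}\epsilon(s')\,ds' .
\end{equation}
The right side tends to zero as $s\to\infty$. So if $s_0$ is large, it is less than $D_0$, and \eqref{eq:D} holds on all of $[s_0,T]$. Letting $T\to\infty$ along a subsequence gives a point $\xi$ for which \eqref{eq:D} holds on $[s_0,\infty)$. In particular $D\to0$ and $\int_{s_0}^sD\leq C+C\int_{s_0}^s\epsilon$.

Choose $g$ so that $c_1(s)=ge^{sH}o$ ends at $\xi$. Then $c_1'=V_\xi(c_1)$. Since $b_\xi$ is convex,
\[
\frac{d}{ds}\,d(c,c_1)\leq|c'-V_\xi(c)|\leq D+|r|\longrightarrow0 .
\]
This proves (i).

Now let $H\in\fa^+$. For $a\in\fa^+$, let $V^a$ be the field of length $|a|$ pointing to the endpoint of the ray $s\mapsto ge^{sa}o$. It is the gradient of a concave function. The curve $c_2=g\exp(\int_{s_0}^sa)\,o$ satisfies $c_2'=V^{a(s)}(c_2)$. Because $H$ is regular, the map $\Ad(k)H\mapsto\Ad(k)a$, $k\in K$, is well defined, and it is Lipschitz uniformly for bounded $a$. With $a=a(s)$ it sends $v$ to $c'$ and $V$ to $V^{a(s)}(c)$. Therefore
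\[
\frac{d}{ds}\,d(c,c_2)\leq|c'-V^{a(s)}(c)|\leq CD ,
\]
and (ii) follows.
\end{proof}

\end{document}
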